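\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\BH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\BA}{\boldsymbol A}
\newcommand{\BE}{\boldsymbol E}
\newcommand{\va}{\boldsymbol a}
\newcommand{\vg}{\boldsymbol g}
\newcommand{\vx}{\boldsymbol x}
\newcommand{\vy}{\boldsymbol y}
\newcommand{\cT}{\mathcal T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[A short proof of the sharp condition number bound]{Stability in Phase Retrieval: A Short Proof of the Sharp Bound on the Condition Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\beta_{\BA}$ be the ratio of the optimal upper and lower Lipschitz constants of the map $\vx\mapsto|\BA\vx|$, where $\BA\in\BH^{m\times d}$, $\BH\in\{\R,\C\}$ and $d\geq2$. Xia, Xu and Xu proved that $\beta_{\BA}$ is at least $\sqrt{\pi/(\pi-2)}$ over $\R$ and $\sqrt{4/(4-\pi)}$ over $\C$, and that Gaussian matrices approach these values. We give a short proof of both statements that treats the two fields together. Each constant is the reciprocal of the standard deviation of the modulus of a Gaussian variable. Both statements come from the fact that variances of independent variables add, applied once to a Gaussian signal and once to a Gaussian measurement vector. We also shorten the proof that the harmonic frame in $\R^2$ is optimal for odd $m$.
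\end{abstract}

\maketitle

\section{Introduction}

\subsection{Phase retrieval}
Let $\BH\in\{\R,\C\}$ and $\BA=(\va_1,\ldots,\va_m)^*\in\BH^{m\times d}$. In phase retrieval, a signal $\vx\in\BH^d$ is observed only through
\[
\Phi_{\BA}(\vx)=|\BA\vx|:=(|\va_1^*\vx|,\ldots,|\va_m^*\vx|)^T .
\]
These data do not change when $\vx$ is multiplied by a unimodular scalar, so signals are compared by
\[
\dist(\vx,\vy):=\min\{\|\vx-c\vy\|_2:\ c\in\BH,\ |c|=1\}.
\]

\subsection{Stability of phase retrieval}
Let $L_{\BA}$ be the largest and $U_{\BA}$ the smallest constant such that
\begin{equation}\label{eq:lip}
L_{\BA}\dist(\vx,\vy)\leq\big\||\BA\vx|-|\BA\vy|\big\|_2\leq U_{\BA}\dist(\vx,\vy)
\quad\text{for all }\vx,\vy\in\BH^d .
\end{equation}
The \emph{condition number} of $\BA$ is $\beta_{\BA}:=U_{\BA}/L_{\BA}$, with $\beta_{\BA}:=+\infty$ if $L_{\BA}=0$. Xia, Xu and Xu \cite{XXX} asked how small $\beta_{\BA}$ can be, and which matrices of a given size minimize it. Their main theorem is that
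\begin{equation}\label{eq:main}
\beta_{\BA}\geq\beta_0^{\BH}:=
\begin{cases}
\sqrt{\pi/(\pi-2)} & \text{if }\BH=\R,\\
\sqrt{4/(4-\pi)} & \text{if }\BH=\C,
\end{cases}
\end{equation}
and that Gaussian matrices attain this bound asymptotically. Here $d\geq2$, a hypothesis that is implicit in \cite{XXX}. It is needed because every nonzero matrix with one column has condition number $1$.

\subsection{Our contribution}
We reprove these results at full strength. Let $\xi$ be a standard Gaussian variable in $\BH$, so that $\E|\xi|^2=1$, and set
\[
\mu:=\E|\xi|,\qquad \sigma^2:=\operatorname{Var}|\xi|=1-\mu^2 .
\]
The half-normal and Rayleigh means are $\mu=\sqrt{2/\pi}$ for $\BH=\R$ and $\mu=\sqrt\pi/2$ for $\BH=\C$. Hence in both cases
\begin{equation}\label{eq:sigma}
\beta_0^{\BH}=1/\sigma .
\end{equation}
The variance $\sigma^2$ enters through Lemma \ref{lem:var}, a one-line identity for a Gaussian vector and two orthogonal directions. When the Gaussian vector is the signal, the identity gives the lower bound (Theorem \ref{thm:lower}). When it is a row of $\BA$, the identity gives the sharpness (Theorem \ref{thm:gauss}), with the probability and sample size of \cite{XXX}.

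The proof of sharpness also uses a reduction to orthogonal pairs, which we prove in Lemma \ref{lem:orth}. The only outside tools are Bernstein's inequality and the volume bound for nets. The rest of Section \ref{sec:plane} gives short proofs of the results of \cite{XXX} on frames in $\R^2$, and is not needed for Theorems \ref{thm:lower} and \ref{thm:gauss}.

\subsection{Related work}
The bi-Lipschitz property of $\Phi_{\BA}$ and the formula $U_{\BA}=\|\BA\|_2$ go back to \cite{BCMN,BW,CCD,AG}. Alharbi, Alshabhi, Freeman and Ghoreishi \cite{AAFG} showed that $L_{\BA}$ is attained at an orthogonal pair; see also \cite{FOPT}. Lemma \ref{lem:orth} is their theorem, and our proof is a rescaled form of their idea of moving both signals along their sum.

Analogues of \eqref{eq:main} were obtained by Peng, Han and Huang \cite{PHH} for intensity measurements, and by Sun and Xu \cite{SX} for positive semidefinite matrix sensing. The latter paper averages over Haar-distributed test matrices and evaluates the averages by Gaussian and Beta laws. In the plane, Xu, Xu and Zhang \cite{XXZ} related optimal frames to polygons of maximal perimeter, and showed that the harmonic frame is not optimal for even $m\geq4$. Section \ref{sec:plane} adopts their polygonal viewpoint. For signed sums of planar vectors, which appear there, see \cite{AN,Gr}.

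\subsection{Comparison to previous work}
We know of no proof of \eqref{eq:main} and its sharpness other than that of \cite{XXX}. Statement numbers below refer to the arXiv version of that paper.

\subsubsection{The general case}
The idea of averaging over orthogonal pairs in a two-dimensional subspace is due to \cite{XXX}, and we keep it. There the pairs and the rows are each parametrized by three angles. The average is then computed separately for the two fields, over $\C$ by passing to the sphere in $\R^3$ and using Poisson's formula. We notice that for a Gaussian signal the two magnitudes being compared are independent. The average is therefore a variance, and the angles, the surface integral and the case distinction all disappear.

\subsubsection{Gaussian matrices}
The proof in \cite{XXX} combines the reduction of \cite{AAFG} with four further steps: a bound on the extreme singular values, a uniform bound on the cross term $\sum_j|\va_j^*\vx||\va_j^*\vy|$, an inequality for its expectation at every angle between $\vx$ and $\vy$, and a comparison between pairs of unequal and equal lengths (see Lemmas 4.2, 4.6, 4.7 and Appendix B there). We replace these four steps by one net, placed directly on the set of orthogonal pairs. On that set the expectation is given by Lemma \ref{lem:var}, and $L_{\BA}$ and $U_{\BA}$ are the minimum and maximum of a single function.

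\subsubsection{Frames in the plane}
One summation by parts replaces the piecewise monotonicity analysis in \cite[Lemma 3.6]{XXX}, and one geometric sum replaces \cite[Appendix A]{XXX}.

\subsection{Notation}
We write $\ii=\sqrt{-1}$, and $\|\cdot\|_2$ denotes the Euclidean or the spectral norm. A standard Gaussian variable has law $\mathcal N(0,1)$ if $\BH=\R$. If $\BH=\C$, it has independent real and imaginary parts of law $\mathcal N(0,1/2)$. A standard Gaussian vector or matrix has independent standard Gaussian entries.

\section{A universal lower bound}\label{sec:lower}

This section proves \eqref{eq:main}. We begin with the identity on which both the bound and its sharpness rest.

\begin{lem}\label{lem:var}
Let $\vg\in\BH^d$ be a standard Gaussian vector, and let $\vx,\vy\in\BH^d$ be orthogonal. Then
\[
\E\big(|\vg^*\vx|-|\vg^*\vy|\big)^2
=\sigma^2\big(\|\vx\|_2^2+\|\vy\|_2^2\big)+\mu^2\big(\|\vx\|_2-\|\vy\|_2\big)^2 .
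\]
\end{lem}

\begin{proof}
By rotation invariance, $|\vg^*\vx|-|\vg^*\vy|$ has the law of $\|\vx\|_2|\xi|-\|\vy\|_2|\xi'|$, where $\xi'$ is an independent copy of $\xi$. The right-hand side is its variance plus the square of its mean.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.2]{XXX}}]\label{thm:lower}
If $d\geq2$, then $\beta_{\BA}\geq\beta_0^{\BH}$ for every $\BA\in\BH^{m\times d}$.
\end{theorem}

\begin{proof}
Deleting columns of $\BA$ restricts \eqref{eq:lip} to a subspace and so cannot increase $\beta_{\BA}$. We may therefore take $d=2$. For $\vx\in\BH^2$ put $\vx^\perp:=(-\overline{x_2},\overline{x_1})^T$. This vector is orthogonal to $\vx$ and has the same length, and $\va^*\vx^\perp=-\vx^*\va^\perp$ for all $\va\in\BH^2$.

Let $\vg\in\BH^2$ be a standard Gaussian vector. Lemma \ref{lem:var}, applied to $\va_j$ and $\va_j^\perp$, gives
\[
\E\big(|\va_j^*\vg|-|\va_j^*\vg^\perp|\big)^2
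=\E\big(|\vg^*\va_j|-|\vg^*\va_j^\perp|\big)^2
=2\sigma^2\|\va_j\|_2^2=2\sigma^2\,\E|\va_j^*\vg|^2 .
\]
Sum over $j$, and apply \eqref{eq:lip} to the pairs $(\vg,\vg^\perp)$ and $(\vg,\boldsymbol 0)$, whose distances are $\sqrt2\|\vg\|_2$ and $\|\vg\|_2$. We obtain
\[
2L_{\BA}^2\,\E\|\vg\|_2^2
\leq\E\big\||\BA\vg|-|\BA\vg^\perp|\big\|_2^2
=2\sigma^2\,\E\|\BA\vg\|_2^2
\leq2\sigma^2U_{\BA}^2\,\E\|\vg\|_2^2 .
\]
Thus $L_{\BA}\leq\sigma U_{\BA}$, which is the claim by \eqref{eq:sigma}.
\end{proof}

\section{The condition number of matrices in $\R^{m\times2}$}\label{sec:plane}

The harmonic frame $\BE_m\in\R^{m\times2}$ has rows $(\cos\frac{j\pi}m,\sin\frac{j\pi}m)$ for $0\leq j<m$. The following three statements are Theorems 3.1--3.3 of \cite{XXX}.

\begin{theorem}\label{thm:opt}
If $m\geq3$ is odd, then $\BE_m$ minimizes $\beta_{\BA}$ over $\BA\in\R^{m\times2}$.
\end{theorem}

\begin{theorem}\label{thm:finite}
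If $m\geq3$ and $d\geq2$, then every $\BA\in\R^{m\times d}$ satisfies
\[
\beta_{\BA}\geq\Big(1-\frac1{m\sin\frac\pi{2m}}\Big)^{-1/2}.
\]
\end{theorem}

\begin{theorem}\label{thm:harm}
Let $m\geq3$. Set $n=m$ if $m$ is odd and $n=m/2$ if $m$ is even. Then
\[
\beta_{\BE_m}=\Big(1-\frac1{n\sin\frac\pi{2n}}\Big)^{-1/2}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
For odd $m$, the value in Theorem \ref{thm:harm} equals the bound in Theorem \ref{thm:finite}.
\end{proof}

For the other two proofs, identify $\R^2$ with $\C$, keeping the real inner product $\langle a,u\rangle=\operatorname{Re}(a\bar u)$. For $\BA\in\R^{m\times2}$ with rows $a_j\in\C$, put
\[
S:=\sum_j|a_j|^2,\qquad R:=\max_{\varepsilon_j=\pm1}\Big|\sum_j\varepsilon_ja_j^2\Big| .
\]
Since $\langle a_j,\ii u\rangle=\operatorname{Im}(a_j\bar u)$, we have
\begin{equation}\label{eq:R}
\max_{|u|=1}\,2\sum_j|\langle a_j,u\rangle|\,|\langle a_j,\ii u\rangle|
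=\max_{|u|=1}\sum_j|\operatorname{Im}(a_j^2\bar u^2)|=R .
\end{equation}

\subsection{Proof of Theorem \ref{thm:finite}}
The next inequality is known. It is equivalent to \cite[Lemma 3.6]{XXX}, and it reflects the classical bound on the perimeter of a convex polygon in a disc; compare \cite{Gr}.

\begin{lem}\label{lem:signs}
Let $z_1,\ldots,z_m\in\C$ and $M:=\max_{\varepsilon_j=\pm1}|\sum_j\varepsilon_jz_j|$. Then $\sum_j|z_j|\leq Mm\sin\frac\pi{2m}$.
\end{lem}

\begin{proof}
After changing signs and reordering, $z_k=|z_k|e^{\ii\phi_k}$ with $0\leq\phi_1\leq\cdots\leq\phi_m<\pi$. Put $\phi_{m+1}:=\phi_1+\pi$ and $v_k:=\sum_{j\leq k}z_j-\sum_{j>k}z_j$. Then $|v_k|\leq M$, $v_k-v_{k-1}=2z_k$ and $v_0=-v_m$. Summation by parts gives
\begin{align*}
2\sum_{k=1}^m|z_k|
&=\sum_{k=1}^me^{-\ii\phi_k}(v_k-v_{k-1})
=\sum_{k=1}^m\big(e^{-\ii\phi_k}-e^{-\ii\phi_{k+1}}\big)v_k\\
&\leq2M\sum_{k=1}^m\sin\frac{\phi_{k+1}-\phi_k}2
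\leq2Mm\sin\frac\pi{2m},
\end{align*}
where the last step uses the concavity of the sine on $[0,\pi]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
As before we may take $d=2$, and we may assume $L_{\BA}>0$. Let $u$ attain the maximum in \eqref{eq:R}. By \eqref{eq:lip},
\[
S=\|\BA u\|_2^2+\|\BA(\ii u)\|_2^2\leq2U_{\BA}^2,
\qquad
2L_{\BA}^2\leq\big\||\BA u|-|\BA(\ii u)|\big\|_2^2=S-R .
\]
Hence $\beta_{\BA}^{-2}\leq1-R/S$. Now apply Lemma \ref{lem:signs} with $z_j=a_j^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:harm}}
We first prove the reduction to orthogonal pairs. It holds over both fields and in every dimension, and it is used again in Section \ref{sec:gauss}. Define
\begin{gather*}
F_{\BA}(\vx,\vy):=\big\||\BA\vx|-|\BA\vy|\big\|_2,\\
\cT:=\{(\vx,\vy)\in\BH^d\times\BH^d:\ \vx^*\vy=0,\ \|\vx\|_2^2+\|\vy\|_2^2=1\}.
\end{gather*}

\begin{lem}[\cite{AAFG}]\label{lem:orth}
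For every $\BA\in\BH^{m\times d}$,
\[
L_{\BA}=\min_{\cT}F_{\BA},\qquad U_{\BA}=\max_{\cT}F_{\BA}=\|\BA\|_2 .
\]
\end{lem}

\begin{proof}
Pairs in $\cT$ have distance $1$, so $L_{\BA}\leq F_{\BA}\leq U_{\BA}$ on $\cT$. Since $F_{\BA}(\vx,\vy)\leq\|\BA(\vx-c\vy)\|_2$ for $|c|=1$, we also have $U_{\BA}\leq\|\BA\|_2$. The value $\|\BA\|_2$ is attained by $F_{\BA}$ at a pair $(\vx,\boldsymbol0)\in\cT$. This proves the second formula.

For the first, take $\vx,\vy$ at positive distance. Multiply $\vy$ by a unimodular scalar so that $\vx^*\vy\geq0$; then $\dist(\vx,\vy)=\|\vx-\vy\|_2$. The inner product of $\vx':=\vx-r\vy$ and $\vy':=\vy-r\vx$ is real for real $r$. It is nonnegative at $r=0$ and negative at $r=1$, so it vanishes for some $r\in[0,1)$. For this $r$,
\[
\dist(\vx',\vy')=\|\vx'-\vy'\|_2=(1+r)\dist(\vx,\vy).
\]
For scalars $s,t$, not both zero, we have
\[
\big||s-rt|-|t-rs|\big|
=\frac{(1-r^2)\big||s|^2-|t|^2\big|}{|s-rt|+|t-rs|}
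\leq(1+r)\big||s|-|t|\big|,
\]
because the denominator is at least $(1-r)(|s|+|t|)$. Applying this row by row gives $F_{\BA}(\vx',\vy')\leq(1+r)F_{\BA}(\vx,\vy)$. Thus the ratio $F_{\BA}/\dist$ is no larger at $(\vx',\vy')$ than at $(\vx,\vy)$, and a positive multiple of $(\vx',\vy')$ lies in $\cT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harm}]
For $\BA=\BE_m$, the numbers $a_j^2$ are the $m$-th roots of unity. They sum to zero, so $\|\BA u\|_2^2=\frac12\sum_j(1+\operatorname{Re}(a_j^2\bar u^2))=m/2$ whenever $|u|=1$. Every pair in $\cT$ has the form $(su,t\ii u)$ with $|u|=1$ and real $s,t$ satisfying $s^2+t^2=1$. By \eqref{eq:R}, the minimum of $F_{\BA}^2$ over $u$ is $m/2-|st|R$, and the largest value of $|st|$ is $1/2$. Lemma \ref{lem:orth} therefore gives $\beta_{\BA}^{-2}=1-R/m$.

It remains to find $R$. The numbers $\pm a_j^2$ run through the $2n$-th roots of unity, each $m/n$ times. For any unit $w\in\C$, the quantity $\langle\sum_j\varepsilon_ja_j^2,w\rangle$ is maximized by choosing every $\varepsilon_ja_j^2$ in a half-open semicircle centered at $w$. That semicircle contains exactly $n$ consecutive roots. Whatever $w$ is, the resulting signed sum thus has the same modulus, and so
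\[
R=\frac mn\Big|\sum_{k=0}^{n-1}e^{\ii k\pi/n}\Big|=\frac m{n\sin\frac\pi{2n}} .\qedhere
\]
\end{proof}

\section{The condition number of a Gaussian random matrix}\label{sec:gauss}

The next theorem contains Theorems 4.1 and 4.3 of \cite{XXX}. It shows that $\beta_0^{\BH}$ cannot be improved for either field or for any $d\geq2$.

\begin{theorem}\label{thm:gauss}
There are absolute constants $C,c>0$ with the following property. Let $d\geq2$, $0<\delta<0.4$ and $m\geq C\log(1/\delta)\delta^{-2}d$, and let $\BA\in\BH^{m\times d}$ be a standard Gaussian matrix. Then, with probability at least $1-2\exp(-c\delta^2m)$,
\begin{equation}\label{eq:LU}
\frac1{\beta_0^{\BH}}-\frac\delta8\leq\frac{L_{\BA}}{\sqrt m}\leq\frac{U_{\BA}}{\sqrt m}\leq1+\frac\delta8
\qquad\text{and}\qquad
\beta_0^{\BH}\leq\beta_{\BA}\leq\beta_0^{\BH}+\delta .
\end{equation}
\end{theorem}

\subsection{Consequence for the quadratic model}
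The error bound of \cite[Corollary 4.4]{XXX} follows as it does there.

\begin{coro}
On the event \eqref{eq:LU}, for all $\vx_0\in\BH^d$ and $\boldsymbol\eta\in\R^m$, every minimizer $\hat\vx$ of $\||\BA\vx|-|\BA\vx_0|-\boldsymbol\eta\|_2$ satisfies
\[
\dist(\hat\vx,\vx_0)\leq\frac{2\beta_0^{\BH}}{1-\delta}\cdot\frac{\|\boldsymbol\eta\|_2}{\sqrt m}.
\]
\end{coro}

\begin{proof}
Comparing $\hat\vx$ with $\vx_0$ gives $F_{\BA}(\hat\vx,\vx_0)\leq2\|\boldsymbol\eta\|_2$. Since $\beta_0^{\BH}<8$, \eqref{eq:LU} gives $L_{\BA}\geq(1-\delta)\sqrt m/\beta_0^{\BH}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gauss}}
We use Bernstein's inequality in the following form.

\begin{lem}[{\cite[Corollary 2.8.3 and Exercise 2.7.10]{V}}]\label{lem:bern}
There is an absolute constant $c_0>0$ such that, if $Z_1,\ldots,Z_m$ are i.i.d.\ and nonnegative with $\E e^{Z_1/4}\leq2$, then
\[
\mathbb P\Big(\Big|\frac1m\sum_{j=1}^mZ_j-\E Z_1\Big|>t\Big)\leq2\exp(-c_0t^2m)\qquad\text{for }0<t\leq1 .
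\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Put $\epsilon:=\delta/32<1/80$ and $f:=F_{\BA}/\sqrt m$. In both fields $\sigma>0.46$ and $\beta_0^{\BH}<2.16$. By Lemma \ref{lem:orth}, our task is to bound $f$ on $\cT$.

\smallskip
\textbf{Step 1: one pair.}
Fix $(\vx,\vy)\in\cT$. Then $f(\vx,\vy)^2$ is the average of the i.i.d.\ variables $Z_j:=(|\va_j^*\vx|-|\va_j^*\vy|)^2$. Lemma \ref{lem:var} gives $\sigma^2\leq\E Z_1\leq\sigma^2+\mu^2=1$. Moreover, $Z_1$ has the law of $(\|\vx\|_2|\xi|-\|\vy\|_2|\xi'|)^2\leq|\xi|^2+|\xi'|^2$, so $\E e^{Z_1/4}\leq(\E e^{|\xi|^2/4})^2\leq2$. Apply Lemma \ref{lem:bern} with $t=\sigma\epsilon$, and note that $|f-\sqrt{\E Z_1}|\leq|f^2-\E Z_1|/\sigma$. We find that
\begin{equation}\label{eq:point}
\sigma-\epsilon\leq f(\vx,\vy)\leq1+\epsilon
\end{equation}
with probability at least $1-2\exp(-c_0\epsilon^2m/5)$.

\smallskip
\textbf{Step 2: a net.}
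The set $\cT$ lies in the unit sphere of a real Euclidean space of dimension at most $4d$. A maximal $\epsilon$-separated subset of $\cT$ is an $\epsilon$-net of $\cT$. By comparison of volumes, it has at most $(3/\epsilon)^{4d}\leq\delta^{-24d}$ points. If $C$ is large enough, a union bound shows that \eqref{eq:point} holds on the whole net with probability at least $1-2\exp(-c_0\epsilon^2m/10)$. Assume from now on that it does.

\smallskip
\textbf{Step 3: all pairs.}
By Lemma \ref{lem:orth}, $K:=\max_{\cT}f=\|\BA\|_2/\sqrt m$. If $(\vx',\vy')$ is a net point within $\epsilon$ of $(\vx,\vy)\in\cT$, the triangle inequality gives
\[
|f(\vx,\vy)-f(\vx',\vy')|\leq K\big(\|\vx-\vx'\|_2+\|\vy-\vy'\|_2\big)\leq2K\epsilon .
\]
Hence $K\leq1+\epsilon+2K\epsilon$, so that $K\leq1+4\epsilon\leq3/2$. It follows that $\min_{\cT}f\geq\sigma-\epsilon-2K\epsilon\geq\sigma-4\epsilon$. Since $4\epsilon=\delta/8$, these are the bounds on $L_{\BA}$ and $U_{\BA}$ in \eqref{eq:LU}. Finally, as $\sigma-4\epsilon>0.41$,
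\[
\beta_{\BA}\leq\frac{1+4\epsilon}{\sigma-4\epsilon}
=\beta_0^{\BH}+\frac{1+\beta_0^{\BH}}{\sigma-4\epsilon}\cdot\frac\delta8
\leq\beta_0^{\BH}+\delta ,
\]
and $\beta_{\BA}\geq\beta_0^{\BH}$ by Theorem \ref{thm:lower}.
\end{proof}

\end{document}
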